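\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\gcheck}{\check{g}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\rhohat}{\widehat{\rho}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\ntil}{\widetilde{\nabla}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Etil}{\widetilde{\mathcal{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\riem}{\mathcal{R}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
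\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Sharp compactification of ALH metrics]{Sharp regularity for the conformal compactification of asymptotically locally hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity at infinity of complete manifolds which have an essential subset and sectional curvature $-1+O(e^{-as})$, for every $a>0$. They admit a conformal compactification in the H\"older--Zygmund class $C_*^{\min(a,2)}$. This gives the endpoint $C^{1,a-1}$ in a theorem of Gicquaud and covers the integer orders. If $m$ derivatives of the curvature decay at the same rate, the exponent becomes $\min(a,m+2)$. These exponents are optimal, and no decay rate of the sectional curvature forces a $C^{1,1}$ compactification. When $a>2$ ($a>3$ in dimensions $3$ and $4$), we show that the metric is asymptotic, at the full rate $a$, to a metric of constant curvature $-1$.
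\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

Most of the analysis on asymptotically hyperbolic manifolds starts from a conformal compactification. One is given a smooth compact $(n+1)$-dimensional manifold with boundary $\Mbar$, with interior $M$, and a smooth defining function $\rho$ for its boundary. A smooth metric $g$ on $M$ is \emph{conformally compact} of a given regularity if, for some such $\Mbar$ and $\rho$, the tensor
\[\gbar=\rho^2g\]
extends to a Riemannian metric of that regularity on $\Mbar$. When $\gbar$ is $C^2$ and $|d\rho|_{\gbar}=1$ on the boundary, the sectional curvature of $g$ is $-1+O(\rho)$, and $\rho$ is comparable to $e^{-s}$, where $s$ is the distance to a compact set.

This paper is about the converse problem, whose asymptotically Euclidean counterpart was solved by Bando, Kasue and Nakajima \cite{BKN}. A complete non-compact manifold is \emph{asymptotically locally hyperbolic} (ALH) of order $a>0$ if $\sec_g=-1+O(e^{-as})$. This condition allows cusps, so one also assumes that $M$ has an \emph{essential subset} $K$, that is, a compact totally convex domain outside of which the curvature is negative (Definition \ref{defEssential}). One then asks how regular a compactification of $g$ can be made. Let $\cE$ be the difference between the Riemann tensor and the tensor of constant curvature $-1$, and let $s=d_g(K,\cdot)$. The known results are conveniently stated in terms of the condition
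\begin{equation}\label{eqALH}
|\nabla^j\cE|_g=O(e^{-as})\qquad\text{for }0\le j\le m,
\end{equation}
which for $m=0$ just says that $g$ is ALH of order $a$.

\begin{enumerate}
\item Following work of Bahuaud \cite{Bahuaud}, Bahuaud and Gicquaud \cite{BahuaudGicquaud} obtained a $C^{0,a}$ compactification for $0<a<1$ and $m=1$, and a $C^{1,a-1}$ compactification for $1<a<2$ and $m=2$. For $a=1$ and $a=2$ their results lose an arbitrarily small exponent.
\item Hu, Qing and Shi \cite{HuQingShi} gave the first results for $m=0$. They obtained $C^{0,2a/3}$ for $0<a<1$, and $W^{2,p}$ for some $p>n+1$ when $a>2-\frac1{n+1}$ (for all finite $p$ when $a\ge2$). For $a>2$ and $m=1$ they obtained $C^{2,\mu}$ for some $\mu>0$.
\item For $m=0$ and $a<2$, Gicquaud \cite{Gicquaud} constructed the unique function $t$ such that
\begin{equation}\label{eqT}
\Delta t=(n+1)t,\qquad t=e^s+O(e^{(1-a)s}).
\end{equation}
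He proved that $t^{-2}g$ is $C^{0,a}$ up to the boundary if $0<a<1$, and $C^{1,\mu}$ for every $\mu<a-1$ if $1<a<2$.
\end{enumerate}

In the negative direction, Bahuaud \cite{Bahuaud} gave an example with $a=1$ for which his construction does not produce a Lipschitz metric. Bahuaud and Lee \cite{BahuaudLee} found an Einstein metric with $a=2$ which has a $C^{1,1}$ compactification but no $C^2$ compactification.

These results leave open the endpoint $\mu=a-1$, the exact regularity at $a=1$ and $a=2$, and the gain to be expected from a faster decay. We answer these questions in the scale of H\"older--Zygmund classes $C^b_*$. For $b$ not an integer, $C^b_*$ is the H\"older class $C^{\lfloor b\rfloor,b-\lfloor b\rfloor}$. For an integer $b$, it contains $C^{b-1,1}$ and is contained in $C^{b-1,\mu}$ for all $\mu<1$ (see Definition \ref{defZygmund}).

\begin{theorem}\label{thmMain}
Let $(M^{n+1},g)$, $n\ge1$, be a complete non-compact manifold with an essential subset $K$, satisfying \eqref{eqALH} for some $a>0$ and some integer $m\ge0$. Then $\Mbar=M\cup M(\infty)$ can be made into a smooth compact manifold with boundary, with a smooth defining function $\rho$ comparable to $e^{-s}$, in such a way that $\gbar=\rho^2g$ extends to a metric of class
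\[C_*^{\min(a,m+2)}(\Mbar).\]
In particular, if $g$ is only assumed to be ALH of order $a$, then $\gbar$ is
\begin{itemize}
\item $C^{0,a}$ if $0<a<1$, and $C^1_*$ if $a=1$,
\item $C^{1,a-1}$ if $1<a<2$, and $C^2_*$ if $a\ge2$.
\end{itemize}
If $a<2$ and $t$ is the solution of \eqref{eqT}, then $t^{-2}g$ also extends to a $C^a_*$ metric for the same smooth structure.
\end{theorem}

For $m=0$ the regularity stops improving at $a=2$. We shall see that this is caused by the behavior of $g$ at small scales in the interior. At unit scale, a faster decay of the curvature is fully reflected in the metric. Set
\[a_n=3\quad\text{if }n\in\{2,3\},\qquad a_n=2\quad\text{otherwise.}\]

\begin{theorem}\label{thmModel}
In the situation of Theorem \ref{thmMain}, assume that $a>a_n$. Then $M$ carries a smoothly conformally compact metric $\ghyp$, of constant curvature $-1$ outside a compact set, such that for every $p\in(1,\infty)$
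\begin{equation}\label{eqModel}
\sum_{j\le m+1}|\nabla^j(g-\ghyp)|(x)+\|\nabla^2(g-\ghyp)\|_{L^p(B(x,1))}=O(e^{-as(x)}).
\end{equation}
Here norms and derivatives are those of $\ghyp$. If $n\ge2$ and a component of $M(\infty)$ is simply connected, the corresponding end of $(M,\ghyp)$ is isometric to the complement of a compact set in $\bH^{n+1}$.
\end{theorem}

The last statement produces, from curvature decay, a chart at infinity of the kind which is assumed in the definition of the mass \cite{ChruscielHerzlich}. The closest earlier result is due to Shi and Tian \cite{ShiTian}, see also \cite{HuQingShi}. For manifolds with a pole and $a>2$, they proved that the boundary is locally conformally flat (under an integrability condition on the curvature when $n=3$). Theorem \ref{thmModel} extends this from the boundary to a neighborhood of infinity, with the exact rate.

Both theorems are sharp. In the next statement, conformal compactness has the meaning given in the first paragraph, so that all choices of $\Mbar$ and of a smooth defining function are allowed.

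\begin{theorem}\label{thmSharp}~
\begin{enumerate}[(i)]
\item For all $n\ge1$, $a>0$ and $m\ge0$, there is a Cartan--Hadamard manifold satisfying \eqref{eqALH} which is not $C^b_*$ conformally compact for any $b>\min(a,m+2)$.
\item For $n\ge3$, there is an ALH manifold of order $1$ with an essential subset which is not $C^{0,1}$ conformally compact.
\item For $n\ge1$, there is a Cartan--Hadamard manifold which is ALH of every order and is not $C^{1,1}$ conformally compact.
\item For $n\ge2$, there is a smoothly conformally compact ALH manifold of order $a_n$ with an essential subset for which no metric $\ghyp$, hyperbolic near infinity, satisfies \eqref{eqModel} with $a=a_n$ and $m=0$.
\end{enumerate}
\end{theorem}

Let us describe the method. Smoothing a metric by the Ricci flow goes back to \cite{BMR}, and was first applied to the present problem by Hu, Qing and Shi. They compactify the metric at each time $\tau>0$ and let $\tau$ tend to $0$. We compactify only the metric $\gtil$ reached at a fixed time $T$, in its own Fermi coordinates, by a moving frame version of the ODE analysis of \cite{BahuaudGicquaud}. We then integrate the flow backward from $T$ to $0$ in these fixed coordinates. The flow provides an approximation of $g$ at every scale, which is exactly what membership in a Zygmund class requires, and so no exponent is lost. Recall that $C^2_*$ is also the regularity given by harmonic coordinates on compact manifolds with bounded Ricci curvature \cite{AKKLT}. Theorem \ref{thmModel} uses the hyperbolic Cartan connection, as in Min-Oo's work \cite{MinOo}. We show that it has a flat limit at infinity and we smooth the resulting developing map. Theorem \ref{thmSharp}(iii) rests on Ornstein's non-inequality \cite{Ornstein}, used in the way McMullen \cite{McMullen} used it for the divergence equation.

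The paper is organized as follows. Section \ref{secPrelim} collects definitions and elementary lemmas. The metric $\gtil$ is constructed in Section \ref{secFlow} and estimated in Fermi coordinates in Section \ref{secFermi}. Theorems \ref{thmMain}, \ref{thmModel} and \ref{thmSharp} are proved in Sections \ref{secBoundary}, \ref{secModel} and \ref{secSharp} respectively.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}
The manifold $M$ is connected and all metrics on $M$ are smooth. Capital tensor indices run from $0$ to $n$, lower case ones from $1$ to $n$, and repeated indices are summed. We set $\riem(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that
\[\cE(X,Y)Z=\riem(X,Y)Z+g(Y,Z)X-g(X,Z)Y.\]
A bilinear expression with universal coefficients is written $F*F'$. In a chart, $\partial^kf$ stands for all partial derivatives of order $k$, normal as well as tangential. Constants $C$ may depend on the order of differentiation, but never on the point or on the time of the flow. Hyperbolic space is denoted by $(\bH^{n+1},g_\bH)$.

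\subsection{Basic definitions}

\begin{definition}[\cite{BahuaudMarsh,Gicquaud}]\label{defEssential}
A non-empty compact domain $K\subset M$ with smooth boundary is an \emph{essential subset} if $\sec_g<0$ on $M\setminus\mathring K$ and if every geodesic segment with endpoints in $K$ lies in $K$.
\end{definition}

Let $M(\infty)$ be the set of unbounded unit speed geodesic rays, two rays being identified when they stay at bounded distance.

\begin{prop}[\cite{BahuaudMarsh}]\label{propBM}
If $K$ is an essential subset of an ALH manifold, the outward normal exponential map is a diffeomorphism $[0,\infty)\times\partial K\to M\setminus\mathring K$, under which $s$ is the first coordinate. It induces a bijection between $\partial K$ and $M(\infty)$.
\end{prop}

\begin{definition}\label{defZygmund}
Let $Q\subset\bR^{n+1}$ be a compact box, $b>0$, and $k>b$ an integer. Write $\delta_vf(z)=f(z+v)-f(z)$. A continuous function $f$ belongs to $C^b_*(Q)$ if
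\[|\delta_v^kf(z)|\le C|v|^b\qquad\text{whenever }z,z+kv\in Q.\]
\end{definition}

It suffices to check this for small $v$. We use the following classical facts, see for instance \cite{Triebel}. The space does not depend on $k$, and is the usual H\"older space when $b$ is not an integer. It is stable under products, under composition with smooth functions and under smooth changes of coordinates. Hence it is defined for tensors on a smooth compact manifold with boundary.

\subsection{Distance functions and essential subsets}

The first lemma is a rough form of the Riccati estimates of \cite{ShiTian,BahuaudGicquaud}.

\begin{lemma}\label{lmRiccati}
Let $K$ be an essential subset of an ALH manifold of order $a$. The shape operator $S$ of the level sets of $s$ satisfies $S\ge0$ and $|S-\Id|=O(e^{-cs})$, where $c=\frac12\min(a,1)$. The metrics induced by $e^{-2s}g$ on these level sets, viewed as metrics on $\partial K$, are uniformly equivalent.
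\end{lemma}

\begin{proof}
Along a normal geodesic we have $S'+S^2=\Id+E$, where $\Id+E>0$ and $|E|=O(e^{-as})$. By convexity $S(0)\ge0$. If $J$ is a Jacobi field with $J'=SJ$, then $\langle SJ,J\rangle=\langle J',J\rangle$ is non-decreasing. Thus $S\ge0$. Now $N=S-\Id$ satisfies $N'=-(S+\Id)N+E$, whence $(|N|^2)'\le-|N|^2+|E|^2$. Integration gives the estimate for $S$. The logarithmic derivative in $s$ of the rescaled metrics is $2N$, which is uniformly integrable.
\end{proof}

\begin{lemma}\label{lmDistance}
On a complete manifold, let $s$ be the distance to a compact set. Let $\sigma$ be a continuous function which is smooth outside a compact set and tends to $+\infty$ at infinity. If $|d\sigma|\to1$, then $\sigma/s\to1$. If $|d\sigma|=1+O(e^{-c\sigma})$ with $c>0$, then $\sigma-s$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $1-\epsilon(\sigma)\le|d\sigma|^{-1}\le1+\epsilon(\sigma)$ for $\sigma\ge\sigma_0$, with $\epsilon<1$. Any curve from $\{\sigma=\sigma_0\}$ to a point $p$ has length at least $\int_{\sigma_0}^{\sigma(p)}(1-\epsilon)$. The gradient line through $p$ has length at most $\int_{\sigma_0}^{\sigma(p)}(1+\epsilon)$.
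\end{proof}

\begin{lemma}\label{lmStability}
Let $K$ be an essential subset of an ALH manifold $(M,g)$ of order $a$. Let $g'$ be a metric with negative curvature outside a compact set, such that $|g'-g|+|\nabla'-\nabla|=O(e^{-as})$. For $s_0$ large, $K'=\{s\le s_0\}$ is an essential subset for $g'$ with strictly convex boundary, and $d_{g'}(K',\cdot)-s$ is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{lmRiccati}, $\hess_{g'}s$ is positive definite on $\ker ds$ where $s\ge s_0$. So $s$ cannot have an interior maximum larger than $s_0$ along a geodesic of $g'$. The last assertion follows from Lemma \ref{lmDistance}.
\end{proof}

\subsection{Two regularity results}
In this subsection $U\subset\bR^n$ is a closed cube and $(\rho,x)$ are the coordinates on $(0,1]\times U$. The first result is a classical lemma of Hardy--Littlewood type.

\begin{lemma}\label{lmHL}
Let $b>0$ and let $k>b$ be an integer. If $f$ is smooth on $(0,1]\times U$ and $\partial^kf=O(\rho^{b-k})$, then $f$ extends to an element of $C^b_*([0,\frac12]\times U)$.
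\end{lemma}

\begin{proof}
For $0<\ell\le\frac1{2k}$, set
\[f_\ell(\rho,x)=\sum_{j=1}^k(-1)^{j+1}\binom kjf(\rho+j\ell,x).\]
This function is smooth on $[0,\frac12]\times U$ and $|\partial^kf_\ell|\le C\ell^{b-k}$. Up to sign, $f-f_\ell$ is a $k$-th difference of $f$ in the $\rho$ direction, so
\[|f-f_\ell|\le C\int_{[0,\ell]^k}(\sigma_1+\dots+\sigma_k)^{b-k}\,d\sigma=C'\ell^b.\]
The integral converges because $b>0$. Thus $f$ extends continuously, and $|\delta_v^kf|\le C(\ell^b+|v|^k\ell^{b-k})$. Take $\ell=|v|$.
\end{proof}

The second result compares two conformal factors.

\begin{lemma}\label{lmFactor}
Let $0<a<2$. Let $\gcheck=d\rho^2+\gamma_{ij}(\rho,x)dx^idx^j$ be a smooth metric on $(0,1]\times U$, uniformly equivalent to the Euclidean one, such that $\partial_\rho\gamma=O(\rho^{a-1})$ and $\partial^2\gamma=O(\rho^{a-2})$. Set $g'=\rho^{-2}\gcheck$. If $t$ is a smooth function such that $\phi=\rho t$ is bounded and
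\[|\hess_{g'}t-tg'|_{g'}=O(\rho^{a-1}),\]
then $\partial^2\phi=O(\rho^{a-2})$.
\end{lemma}

\begin{proof}
Let $r=-\log\rho$. The $r$-lines are unit speed geodesics of $g'$, so $(\partial_r+1)(\partial_rt-t)=O(e^{(1-a)r})$. Since $a<2$, this gives $\partial_rt-t=O(e^{(1-a)r})$, that is, $\partial_r\phi=O(\rho^a)$. The conformal transformation law of the Hessian can be written
\[\hess_{\gcheck}\phi=\rho(\hess_{g'}t-tg')-\phi\,(\hess_{g'}r+dr^2-g')-(\partial_r\phi)g',\]
and $\hess_{g'}r+dr^2-g'=-\frac1{2\rho}\partial_\rho\gamma$. Each of the three terms has $g'$-norm $O(\rho^a)$. Hence $|\hess_{\gcheck}\phi|_{\gcheck}=O(\rho^{a-2})$.

Set $\lambda(\rho)=1+\int_\rho^1\sigma^{a-2}d\sigma$. Integrating along the $\rho$-lines, we find that $|d\phi|_{\gcheck}$ and the Christoffel symbols of $\gcheck$ are $O(\lambda)$. Therefore $\partial^2\phi=O(\rho^{a-2}+\lambda^2)=O(\rho^{a-2})$.
\end{proof}

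\section{Construction of a regularized metric}\label{secFlow}

From here to the end of Section \ref{secModel}, $(M,g)$ satisfies the assumptions of Theorem \ref{thmMain}. For $0<\tau\le1$ and $j\ge0$ we set
\[\kappa_j(\tau)=\tau^{-\max(j-m,0)/2}.\]
These weights are non-decreasing in $j$ and satisfy
\begin{equation}\label{eqKappa}
\kappa_i\kappa_j\le\kappa_{i+j},\qquad\int_\tau^1\kappa_{j+1}\le2\kappa_j(\tau).
\end{equation}

\begin{prop}\label{propFlow}
There are $T\in(0,1]$ and a smooth family of metrics $(g_\tau)_{0\le\tau\le T}$, uniformly equivalent to $g_0=g$, with the following properties. Set $\gtil=g_T$ and $h=g-\gtil$, and let a tilde refer to $\gtil$. Then, for every $j\ge0$,
\begin{equation}\label{eqFlow1}
|\ntil^j\Etil|\le Ce^{-as},\qquad|\ntil^j\partial_\tau g_\tau|\le C\kappa_j(\tau)e^{-as}.
\end{equation}
Moreover,
\begin{equation}\label{eqFlow2}
\sum_{j\le m+1}|\ntil^jh|+|g^{AB}\ntil_A\ntil_Bh|\le Ce^{-as}.
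\end{equation}
\end{prop}

\begin{proof}
We let $g_\tau$ solve the normalized Ricci flow
\[\partial_\tau g_\tau=-2(\ric_{g_\tau}+ng_\tau),\qquad g_0=g,\]
which differs from the usual one by a rescaling and a change of time. In this proof $\nabla$, $\Delta$ and $\cE$ refer to $g_\tau$. Note that $\dot g=\partial_\tau g_\tau$ is a constant multiple of a trace of $\cE$.

Since $g$ is complete with bounded curvature, Shi's theorem \cite[Theorem 1.1]{Shi} provides a smooth solution with bounded curvature on some interval $[0,T]$, $T\le1$. The first $m$ derivatives of the curvature are bounded initially. The version of Shi's estimates which takes this into account, due to Lu \cite[Theorem 3.29]{MorganTian}, then gives
\begin{equation}\label{eqShi}
|\nabla^j\cE|\le C\kappa_j\qquad\text{for every }j\ge0.
\end{equation}
The proof proceeds in three steps. Estimates of the type given in the first one appear in \cite{HuQingShi,QingShiWu}.

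\medskip
\noindent$\bullet$ {\sc Claim 1:} $|\nabla^j\cE|\le C\kappa_je^{-as}$ for every $j\ge0$.

By the evolution equation of the Riemann tensor, $(\partial_\tau-\Delta)\cE$ is a polynomial of degree two in $\cE$ with parallel coefficients. It has no constant term, because hyperbolic metrics are stationary. Commuting derivatives, we get
\begin{equation}\label{eqEvol}
(\partial_\tau-\Delta)\nabla^j\cE=\mathcal L_j(\nabla^j\cE)+\sum_{i=0}^j\nabla^i\cE*\nabla^{j-i}\cE,
\end{equation}
with $\mathcal L_j$ linear, algebraic and parallel. Set $f_j=\kappa_j^{-2}|\nabla^j\cE|^2$. From \eqref{eqKappa}, \eqref{eqShi} and \eqref{eqEvol},
\[(\partial_\tau-\Delta)f_j\le-2\kappa_j^{-2}|\nabla^{j+1}\cE|^2+j\,\kappa_{j-1}^{-2}|\nabla^j\cE|^2+C\sum_{i\le j}f_i,\]
the middle term being absent for $j=0$. In the sum $F=\sum_{j\le k}f_j/j!$, the middle term for $j$ is absorbed by the first term for $j-1$. Thus $(\partial_\tau-\Delta)F\le C_1F$. The function $F$ is smooth and bounded on $M\times[0,T]$, and $F\le Ce^{-2as}$ at $\tau=0$.

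Let $\sigma$ be a smooth function on $M$ equal to $s$ where $s\ge1$. By Lemma \ref{lmRiccati}, its gradient and Hessian are bounded for $g$. They are uniformly bounded for $g_\tau$ as well, since the connections differ by at most $C\int_0^T\kappa_1$. Hence there are $C_2$ and $C_3$ such that, for every $\epsilon>0$, the function
\[G=e^{C_2\tau}\left(C_3e^{-2a\sigma}+\epsilon e^\sigma\right)\]
satisfies $(\partial_\tau-\Delta)G\ge C_1G$, and $G>F$ both at $\tau=0$ and outside a compact set. The maximum principle gives $F\le G$. The claim follows by letting $\epsilon\to0$.

\medskip
\noindent$\bullet$ {\sc Claim 2:} The estimates \eqref{eqFlow1} hold.

The first one is Claim 1 at time $T$. For the second one, let $\Upsilon=\nabla-\ntil$. For any tensor $F$, $\ntil^jF$ is a sum of terms
\begin{equation}\label{eqExpand}
\ntil^{i_1}\Upsilon*\dots*\ntil^{i_l}\Upsilon*\nabla^{i_0}F,\qquad i_0+(i_1+1)+\dots+(i_l+1)=j.
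\end{equation}
We show by induction that $|\ntil^j\Upsilon|\le C\kappa_j$. The variation formula for the connection and \eqref{eqShi} give $|\nabla^i\partial_\tau\Upsilon|\le C\kappa_{i+1}$ for all $i$. If the bound is known for all orders less than $j$, then \eqref{eqExpand} and \eqref{eqKappa} give $|\ntil^j\partial_\tau\Upsilon|\le C\kappa_{j+1}$. Now $\ntil$ does not depend on $\tau$, and $\Upsilon$ vanishes at time $T$. Integrating over $[\tau,T]$ and using \eqref{eqKappa} completes the induction. It remains to apply \eqref{eqExpand} to $F=\dot g$ and to use Claim 1.

\medskip
\noindent$\bullet$ {\sc Claim 3:} The estimate \eqref{eqFlow2} holds.

We have $h=-\int_0^T\dot g\,d\tau$, and $\kappa_j$ is integrable for $j\le m+1$. This bounds the sum. Next, $g^{-1}-g_\tau^{-1}=O(\tau)$ and $\ntil^2\dot g=O(\tau^{-1}e^{-as})$, while $\ntil^2\dot g-\nabla^2\dot g=O(\tau^{-1/2}e^{-as})$ by \eqref{eqExpand}. Together with the trace of \eqref{eqEvol} for $j=0$, this yields
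\[g^{AB}\ntil_A\ntil_B\dot g=\Delta\dot g+O(\tau^{-1/2}e^{-as})=\partial_\tau\dot g+O(\tau^{-1/2}e^{-as}).\]
We conclude by integrating over $[0,T]$.
\end{proof}

\section{Estimates in Fermi coordinates}\label{secFermi}

By Lemma \ref{lmStability}, $\gtil$ has an essential subset $K'=\{s\le s_0\}$, and $r=d_{\gtil}(K',\cdot)$ differs from $s$ by a bounded function. In particular $\gtil$ is ALH of order $a$. We set $\Sigma=\partial K'$ and $\rho=e^{-r}$. The normal exponential map of $\gtil$ identifies $M\setminus\mathring{K'}$ with $\{0<\rho\le1\}\times\Sigma$. We cover $\Sigma$ by the interiors of finitely many closed coordinate cubes $U$, and work in the coordinates $z=(z^0,\dots,z^n)=(\rho,x)$. Note that $\partial_r=-\rho\partial_\rho$.

\subsection{The structure equations}
Let $e_0=\partial_r,e_1,\dots,e_n$ be a smooth $\gtil$-orthonormal frame which is parallel along the $r$-lines, with dual coframe $dr,\theta^1,\dots,\theta^n$. Write
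\[\ntil e_0=\eta^ie_i,\qquad\ntil e_j=\omega^i{}_je_i-\eta^je_0.\]
The forms $\theta$, $\eta$, $\omega$ vanish on $\partial_r$. We regard them as $r$-dependent forms on $U$, and estimates for them refer to their coefficients in the basis $dx^l$. Contracting the structure equations with $\partial_r$ gives
\[\partial_r\theta^i=\eta^i,\qquad\partial_r\eta^i=\theta^i+E^i{}_k\theta^k,\qquad\partial_r\omega^i{}_j=E^i{}_{jk}\theta^k,\]
where $E^i{}_k=\gtil(\Etil(e_0,e_k)e_0,e_i)$ and $E^i{}_{jk}=\gtil(\Etil(e_0,e_k)e_j,e_i)$. We separate the growing and decaying modes by setting
\begin{equation}\label{eqModes}
\alpha=\frac\rho2(\theta+\eta),\qquad\beta=\frac1{2\rho}(\theta-\eta),\qquad u=\rho\theta=\alpha+\rho^2\beta.
\end{equation}
The system becomes
\begin{equation}\label{eqODE}
\partial_r\alpha^i=\frac12E^i{}_ku^k,\qquad\partial_r\omega^i{}_j=\frac1\rho E^i{}_{jk}u^k,\qquad\partial_r\beta^i=-\frac1{2\rho^2}E^i{}_ku^k.
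\end{equation}
The rescaled metric is
\begin{equation}\label{eqGcheck}
\gcheck:=\rho^2\gtil=d\rho^2+\sum_iu^i\otimes u^i.
\end{equation}
It is uniformly equivalent to the Euclidean metric, by Lemma \ref{lmRiccati} applied to $\gtil$.

\subsection{Estimates for the coframe}
We denote by $[F]$ the components of a tensor $F$ in the frame $(e_A)$, and we set $\Pi=(\alpha,\rho\omega,\rho^2\beta)$.

\begin{lemma}\label{lmSymbol}
For every $k\ge0$ and every tensor $F$,
\[\rho^k|\partial^k\Pi|\le C,\qquad\rho^k|\partial^k[F]|\le C\sum_{j\le k}|\ntil^jF|.\]
\end{lemma}

\begin{proof}
The forms $\rho\theta$, $\rho\eta$ and $\rho\omega$ are linear in $\Pi$, so
\begin{equation}\label{eqComponents}
\partial_r[F]=[\ntil_{e_0}F],\qquad\rho\partial_x[F]=\Pi*[\ntil F]+\Pi*[F].
\end{equation}
Let $\Pi_k=(\rho\partial_x)^k\Pi$, and let $N$ act on the three entries of $\Pi$ by $0$, $1$ and $2$ respectively. From \eqref{eqODE},
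\begin{equation}\label{eqPi}
\partial_r\Pi_k=-(N+k)\Pi_k+\sum_{j=0}^k(\rho\partial_x)^j[\Etil]*\Pi_{k-j}.
\end{equation}
Assume that $\Pi_0,\dots,\Pi_{k-1}$ are bounded, which is no assumption if $k=0$. By \eqref{eqComponents} and \eqref{eqFlow1}, $(\rho\partial_x)^j[\Etil]=O(e^{-ar})$ for $j\le k$. As $N+k\ge0$, we obtain $\partial_r|\Pi_k|^2\le Ce^{-ar}(1+|\Pi_k|^2)$. So $\Pi_k$ is bounded. With \eqref{eqComponents}, this proves the lemma for tangential derivatives.

Next, $\partial_r^l[F]$ consists of components of $\ntil^lF$, and by \eqref{eqPi}, $\partial_r^l\Pi$ is a polynomial in $\Pi$ and the $[\ntil^j\Etil]$. We apply the tangential estimates to these expressions. Since $\rho^l\partial_\rho^l$ is a polynomial of degree $l$ in $\partial_r$, the lemma follows.
\end{proof}

Feeding this back into \eqref{eqODE} gains the factor $\rho^a$.

\begin{lemma}\label{lmCoframe}
Let $(f,w)$ be one of the pairs $(\alpha,0)$, $(\omega,1)$, $(\beta,2)$, and let $k\ge0$. Then
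\begin{equation}\label{eqGain}
\partial^k\partial_\rho f=O(\rho^{a-w-k-1}),
\end{equation}
and $\partial^kf=O(\rho^{a-w-k})$ provided $k>a-w$. In particular,
\begin{equation}\label{eqU}
\partial^ku=O(\rho^{a-k})\qquad\text{for every integer }k>a.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lmSymbol} gives $\partial^k[\Etil]=O(\rho^{a-k})$ and $\partial^ku=O(\rho^{-k})$, so \eqref{eqGain} follows from \eqref{eqODE}. If $k>a-w$, the exponent in \eqref{eqGain} is less than $-1$, and integration from $\rho=1$ gives the second estimate. Finally, $\partial^ku$ is a combination of $\partial^k\alpha$ and of the $\rho^{2-l}\partial^{k-l}\beta$ with $0\le l\le\min(k,2)$. When $k>a$ we have $k-l>a-2$, so all these terms are $O(\rho^{a-k})$.
\end{proof}

\begin{rk}\label{rkBounded}
For $z$ near the boundary, consider the \emph{rescaled chart}
\begin{equation}\label{eqRescaled}
w\mapsto z+z^0w,\qquad|w|<\tfrac12.
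\end{equation}
By Lemma \ref{lmSymbol}, the components of $\gtil$ in these charts are uniformly positive definite and bounded in every $C^k$. So the injectivity radius of $\gtil$ is bounded from below. By \eqref{eqFlow2}, the components of $g$ are bounded in $C^1$, and each component of $h$ satisfies $g^{AB}\partial_A\partial_Bh=O(e^{-as})$. The interior $L^p$ estimate \cite[Theorem 9.11]{GilbargTrudinger} then gives
\begin{equation}\label{eqW2p}
\|\ntil^2h\|_{L^p(B(x,1))}\le C_pe^{-as(x)}\qquad\text{for }x\in M,\ 1<p<\infty.
\end{equation}
\end{rk}

\section{Boundary regularity}\label{secBoundary}

We now prove Theorem \ref{thmMain}. We define the smooth manifold $\Mbar$ by adding $\{\rho=0\}\times\Sigma$ to $M$, and extend $\rho$ to a smooth positive function on $K'$. By \eqref{eqGcheck}, $\Mbar$ is the metric completion of $(M,\rho^2\gtil)$. By Proposition \ref{propBM} and Lemma \ref{lmRiccati}, $M\cup M(\infty)$ is the completion of $(M,e^{-2s}g)$. These two metrics are uniformly equivalent, so $\Mbar=M\cup M(\infty)$.

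Set $b=\min(a,m+2)$ and write $\gbar=\gcheck+\rho^2h$.

\medskip
\noindent$\bullet$ \textbf{Regularity of $\gcheck$.} By \eqref{eqU} and Lemma \ref{lmHL}, $u\in C^a_*$. Hence $\gcheck$ extends to a $C^a_*$ metric on $\Mbar$.

\medskip
\noindent$\bullet$ \textbf{Regularity of $\rho^2h$.} Let $f$ be a component of $\rho^2h$ in the coordinates $z$. It is a sum of products of $[h]$ with coefficients of the coframe $(d\rho,u^i)$. In particular $f=O(\rho^a)$, and we extend $f$ by zero to the boundary. For $0<\tau\le T$, split $h=(g-g_\tau)+(g_\tau-\gtil)$, and accordingly $f=f'_\tau+f''_\tau$. Integrating \eqref{eqFlow1} over $[0,\tau]$ and over $[\tau,T]$, we find
\[\sum_{j\le m}|\ntil^j(g-g_\tau)|\le C\tau\rho^a,\qquad\sum_{j\le m+3}|\ntil^j(g_\tau-\gtil)|\le C\tau^{-1/2}\rho^a.\]
With $k=m+3$, Lemma \ref{lmSymbol} turns this into
\begin{equation}\label{eqSplit}
|\partial^mf'_\tau|\le C\tau\rho^{a-m},\qquad|\partial^kf''_\tau|\le C\tau^{-1/2}\rho^{a-k}.
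\end{equation}

Let $z$ and $z+kv$ lie in $[0,\frac12]\times U$, with $0<|v|\le1$, and let $\rho_0=\rho(z)$. If $\rho_0\le2k|v|$, then $\rho\le3k|v|$ on the segment between these points. Hence $|\delta^k_vf(z)|\le C|v|^a\le C|v|^b$.

If $\rho_0>2k|v|$, then $\frac12\rho_0\le\rho\le\frac32\rho_0$ on the segment. We choose $\tau=T|v|^2/\rho_0^2$ and deduce from \eqref{eqSplit} that
\begin{align*}
|\delta_v^kf(z)|&\le C|v|^m\tau\rho_0^{a-m}+C|v|^k\tau^{-1/2}\rho_0^{a-k}\\
&\le C\rho_0^a\left(\frac{|v|}{\rho_0}\right)^{m+2}\le C\rho_0^{a-b}|v|^b\le C|v|^b.
\end{align*}
Since $k>b$, we have shown that $f\in C^b_*$. Thus $\gbar\in C^b_*(\Mbar)$. It is positive definite on the boundary, where it agrees with $\gcheck$.

\medskip
\noindent$\bullet$ \textbf{Regularity of $t^{-2}g$.} Assume that $a<2$. By \cite[Lemma 2.7]{Gicquaud} and the Sobolev embedding, the solution of \eqref{eqT} satisfies
\[|dt|_g=O(e^s),\qquad|\hess_gt-tg|_g=O(e^{(1-a)s}).\]
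It is smooth, and positive by the maximum principle. So $\phi=\rho t$ lies between two positive constants. From \eqref{eqFlow2} we get $|\hess_{\gtil}t-t\gtil|=O(\rho^{a-1})$.

Equations \eqref{eqModes} and \eqref{eqODE} give $\partial_\rho u=2\rho\beta$, which is $O(\rho^{a-1})$ by Lemma \ref{lmCoframe}. Also $\partial^2u=O(\rho^{a-2})$, and hence $|\partial u|^2=O(\rho^{a-2})$ by integration. So $\gcheck$ satisfies the assumptions of Lemma \ref{lmFactor}, and $\partial^2\phi=O(\rho^{a-2})$. By Lemma \ref{lmHL}, $\phi\in C^a_*(\Mbar)$. Therefore $t^{-2}g=\phi^{-2}\gbar$ is a $C^a_*$ metric. This completes the proof of Theorem \ref{thmMain}.

\begin{rk}
Summing \eqref{eqW2p} over rescaled charts and using Lemma \ref{lmSymbol} and \eqref{eqU}, one sees that $\gbar\in W^{2,p}(\Mbar)$ whenever $p(2-a)<1$. So the Sobolev regularity found in \cite{HuQingShi} holds in the same atlas.
\end{rk}

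\section{The case $a>a_n$}\label{secModel}

In this section we prove Theorem \ref{thmModel}. By \eqref{eqFlow2} and \eqref{eqW2p}, the estimate \eqref{eqModel} will follow if we find a hyperbolic metric $\ghyp$ near infinity such that
\begin{equation}\label{eqGoal}
|\ntil^j(\ghyp-\gtil)|=O(\rho^a)\qquad\text{for every }j\ge0.
\end{equation}

\subsection{A flat connection near infinity}
We equip the bundle $\mathbb V=TM\oplus\bR\nu$ with the Lorentzian metric which extends $\gtil$ and for which $\nu\perp TM$ and $\langle\nu,\nu\rangle=-1$. The formulas
\[D_XY=\ntil_XY+\gtil(X,Y)\nu,\qquad D_X\nu=X\]
define a metric connection. Its curvature is $\Etil$ on $TM$ and zero on $\nu$. Sizes in $\mathbb V$ are measured in the frame $(\nu,e_0,\dots,e_n)$.

\begin{prop}\label{propFlat}
If $a>a_n$, there is a continuous metric connection $D^\infty$ on $\mathbb V$ over $M\setminus K'$ which has trivial holonomy along contractible loops and satisfies $|D^\infty-D|=O(\rho^a)$.
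\end{prop}

\begin{proof}
Consider the null vectors $\xi_+=\frac\rho2(\nu+e_0)$ and $\xi_-=\frac1{2\rho}(\nu-e_0)$. A direct calculation gives
\begin{equation}\label{eqD}
D\xi_+=\alpha^ie_i,\qquad D\xi_-=\beta^ie_i,\qquad De_j=\omega^i{}_je_i+2\beta^j\xi_++2\alpha^j\xi_-.
\end{equation}
So in the frame $(\xi_+,e_i,\xi_-)$ the connection form is an $r$-dependent form $\cA_r$ on $U$. Since $a>2$, \eqref{eqGain} shows that it converges uniformly to a continuous form $\cA_\infty$, with
\[\alpha-\alpha_\infty=O(\rho^a),\qquad\omega-\omega_\infty=O(\rho^{a-1}),\qquad\beta-\beta_\infty=O(\rho^{a-2}).\]
We define $D^\infty$ by substituting the limits in \eqref{eqD}. Two choices of $(e_i)$ differ by a matrix which does not depend on $r$, so $D^\infty$ is globally defined. It is a metric connection. As $|dx^l|_{\gtil}=O(\rho)$, the three estimates above say that $|D^\infty-D|=O(\rho^a)$.

Let $d$ now denote the exterior derivative on $U$. Let $\Etil^A{}_B$ be the restrictions to $\{r\}\times U$ of the $2$-forms $\gtil(\Etil(\cdot,\cdot)e_B,e_A)$. Their coefficients are $O(\rho^{a-2})$. Up to constant factors, the non-zero entries of $d\cA_r+\cA_r\wedge\cA_r$ are
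\begin{equation}\label{eqCurv}
\begin{aligned}
\Theta^i&=d\alpha^i+\omega^i{}_j\wedge\alpha^j=\tfrac\rho2\Etil^i{}_0,\\
W^i{}_j&=d\omega^i{}_j+\omega^i{}_k\wedge\omega^k{}_j+2\alpha^i\wedge\beta^j+2\beta^i\wedge\alpha^j=\Etil^i{}_j,\\
\Xi^i&=d\beta^i+\omega^i{}_j\wedge\beta^j=-\tfrac1{2\rho}\Etil^i{}_0.
\end{aligned}
\end{equation}
Thus $\Theta$ and $W$ tend to zero uniformly as $r\to\infty$. So does $\Xi$ if $a>3$. If $n=1$, all three vanish.

If $n\ge4$ and $a>2$, we claim that $\Xi\to0$ in the sense of distributions. The argument is the one which shows that the Weyl tensor determines the Cotton tensor. The Bianchi identity reads
\begin{multline*}
dW^i{}_j+\omega^i{}_k\wedge W^k{}_j-W^i{}_k\wedge\omega^k{}_j\\
=2\left(\Theta^i\wedge\beta^j-\beta^i\wedge\Theta^j\right)+2\left(\alpha^j\wedge\Xi^i-\alpha^i\wedge\Xi^j\right).
\end{multline*}
Since $\beta$ is bounded, $\alpha=u-\rho^2\beta$ is a uniformly non-degenerate coframe for large $r$. It is bounded in $C^1(U)$ by \eqref{eqGain}.

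We check that the linear map $\Xi\mapsto(\alpha^j\wedge\Xi^i-\alpha^i\wedge\Xi^j)_{i,j}$ is injective. Let $\Xi$ be in its kernel, and suspend the summation convention. Then $\alpha^i\wedge\alpha^j\wedge\Xi^j=0$ for all $i$ and $j$. As $n\ge4$, the $3$-form $\alpha^j\wedge\Xi^j$ vanishes, so $\Xi^j=\alpha^j\wedge\sum_{k\neq j}\lambda^j_k\alpha^k$. The equations now say that $\lambda^i_k+\lambda^j_k=0$ for distinct $i,j,k$. There are at least three indices other than $k$, so $\lambda=0$.

Applying a left inverse of this map to the Bianchi identity, we get $\Xi=L_r(dW)+o(1)$ uniformly, where the matrices $L_r$ are bounded in $C^1(U)$. Since $W\to0$ uniformly, an integration by parts proves the claim.

In all cases we conclude that $d\cA_\infty+\cA_\infty\wedge\cA_\infty=0$ in the sense of distributions. It is classical that this implies triviality of the local holonomy (cf.\ \cite{HartmanWintner}). Indeed, a mollification $\cA^\epsilon$ of $\cA_\infty$ has curvature $\cA^\epsilon\wedge\cA^\epsilon-(\cA_\infty\wedge\cA_\infty)^\epsilon$, which tends to zero locally uniformly. So its holonomy along a fixed piecewise smooth loop in the interior of $U$ tends to the identity. It also tends to the holonomy of $\cA_\infty$.
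\end{proof}

\subsection{End of the proof of Theorem \ref{thmModel}}
In a $D^\infty$-parallel trivialization, $\nu$ becomes a map into hyperbolic space. This map need not be smooth, so we regularize it by taking centers of mass, in the spirit of \cite{Karcher}.

All distances below are those of $\gtil$. By Remark \ref{rkBounded}, we can fix $\ell>0$ such that the injectivity radius exceeds $6\ell$. Let $p$ be a point with $r(p)$ large, and set $\epsilon=\rho(p)^a$. We identify $\bH^{n+1}$ with the sheet of the unit hyperboloid of $\mathbb V_p$ which contains $\nu(p)$. For $q\in B(p,3\ell)$, transport $\nu(q)$ to $p$ along the radial geodesic. Call the result $\Phi_p(q)$ if $D$ is used, and $F_p(q)$ if $D^\infty$ is used. Both maps take values in $\bH^{n+1}$. By Proposition \ref{propFlat} and Gronwall's lemma,
\begin{equation}\label{eqC0}
F_p-\Phi_p=O(\epsilon).
\end{equation}
Explicitly,
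\[\Phi_p(\exp_py)=\cosh|y|\;\nu(p)+\sinh|y|\;\frac y{|y|}.\]
So in the normal coordinates $y$, $\Phi_p^*g_\bH$ is the hyperbolic metric in its normal form.

In these coordinates, $\gtil$ is determined by the Jacobi equation along the rays, written in a radially parallel frame. Since $\gtil$ has bounded geometry, \eqref{eqFlow1} shows that the components of $\Etil$ in this frame are $O(\epsilon)$ in every $C^k$. So the coefficients of the Jacobi equation differ from the hyperbolic ones by $O(\epsilon)$ in every $C^k$. Differentiating this linear equation with respect to $y$, we obtain
\begin{equation}\label{eqNormal}
\|\gtil-\Phi_p^*g_\bH\|_{C^k(B(p,3\ell))}=O(\epsilon)\qquad\text{for every }k.
\end{equation}

Fix a non-zero function $\chi\in C_c^\infty((0,\ell))$ with $\chi\ge0$. For $q\in B(p,\ell)$, set
\[I_p(q)=\int\chi(d(q,q'))F_p(q')\,d\mu_{\gtil}(q'),\qquad G_p=\frac{I_p}{\sqrt{-\langle I_p,I_p\rangle}}.\]
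The vector $I_p(q)$ is future timelike, so $G_p$ is a smooth map into $\bH^{n+1}$. If $F_p$ is replaced by $\Phi_p$ and $\gtil$ by $\Phi_p^*g_\bH$, then by rotational symmetry the integral equals $c\,\Phi_p(q)$ for a constant $c>0$. By \eqref{eqNormal} and the smooth dependence of geodesics on the metric, the kernels of these two integrals differ by $O(\epsilon)$ in every $C^k$. Derivatives in $q$ fall only on the kernel. Hence \eqref{eqC0} gives
\[\|G_p-\Phi_p\|_{C^k(B(p,\ell))}=O(\epsilon)\qquad\text{for every }k.\]
For $r(p)$ large, $G_p$ is therefore a local diffeomorphism, and $G_p^*g_\bH-\gtil=O(\epsilon)$ in every $C^k$.

Suppose that $q\in B(p,\ell)\cap B(p',\ell)$. By Proposition \ref{propFlat}, $D^\infty$-transport within each of the balls $B(p,3\ell)$ and $B(p',3\ell)$ does not depend on the path. So on $B(q,2\ell)$ the maps $F_p$ and $F_{p'}$ differ by a constant linear isometry $\mathbb V_p\to\mathbb V_{p'}$. The same is then true of $G_p$ and $G_{p'}$ near $q$. The metrics $G_p^*g_\bH$ thus fit together to a hyperbolic metric $\ghyp$ near infinity, which satisfies \eqref{eqGoal}. We extend it arbitrarily to $M$.

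By Lemma \ref{lmStability}, $\ghyp$ has an essential subset whose boundary $\Sigma'$ is a level set of $s$, with shape operator $S_0>0$. In the associated Fermi coordinates,
\[\ghyp=d\sigma^2+\left|(\cosh\sigma\,\Id+\sinh\sigma\,S_0)\,\cdot\,\right|^2_{\Sigma'}.\]
Hence $e^{-2\sigma}\ghyp$ extends to a smooth metric in the variable $e^{-\sigma}$.

Finally, let $n\ge2$ and suppose that a component of $\Sigma'\simeq M(\infty)$ is simply connected. The corresponding end has a developing map to $\bH^{n+1}$. This map immerses the component as a closed hypersurface with definite second fundamental form. By Hadamard's theorem on ovaloids, applied in the projective model, it embeds it as the boundary of a convex body. Normal geodesics are sent to normal geodesics, so the end is mapped isometrically onto the exterior of that body. Theorem \ref{thmModel} is proved.

\section{Optimality}\label{secSharp}

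In this section we prove Theorem \ref{thmSharp}. The examples are of two kinds.

For the first kind, fix $o\in\bH^{n+1}$ and points $p_i$, $i\ge i_0$, on a ray from $o$, at distance $s_i=i^2$. We modify $g_\bH$ inside the balls $B(p_i,\frac12)$ in such a way that
\begin{equation}\label{eqBumps}
|g-g_\bH|+|\cE|\le Ce^{-as_i}\qquad\text{on }B(p_i,\tfrac12).
\end{equation}
For $i_0$ large, the result is a negatively curved Cartan--Hadamard manifold, in which the closed unit ball about $o$ is essential. It is ALH of order $a$ by Lemma \ref{lmDistance}.

For the second kind, $M=\bR\times\Sigma$ with $\Sigma$ closed, and on both ends $g=\rho^{-2}(d\rho^2+\gamma_\rho)$, with uniformly equivalent metrics $\gamma_\rho$. The conformal transformation law of the curvature gives
\begin{equation}\label{eqEnds}
|\cE|\le C\left(\rho|\partial_\rho\gamma|+\rho^2|\partial\gamma|^2+\rho^2|\partial^2\gamma|\right).
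\end{equation}
When the right hand side tends to zero, the level sets of $\rho$ are eventually strictly convex. They then bound essential subsets, as in the proof of Lemma \ref{lmStability}.

\subsection{Optimality of the exponent}
We need a quantity which does not depend on the compactification. We use the volume $V(p)$ of the ball $B_g(p,1)$.

\begin{lemma}\label{lmVolume}
Let $\gbar=\rho^2g$ be a continuous conformal compactification, and let $z=(\rho,x)$ be a smooth chart at a boundary point $q$.
\begin{enumerate}
\item As $p\to q$, $V(p)$ tends to the volume of a unit ball in the simply connected space of constant curvature $-|d\rho|^2_{\gbar}(q)$.
\item If $\gbar\in C^b_*$, where $b$ is not an integer, and $k=\lceil b\rceil$, then $\delta_v^kV(z)=O((z^0)^b)$ as $z\to q$, where $v=(9z^0,0,\dots,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $w\mapsto z+z^0w$, the metric $g$ reads
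\begin{equation}\label{eqBlowUp}
(1+w^0)^{-2}\,\gbar_{AB}(z+z^0w)\,dw^Adw^B.
\end{equation}
As $z\to q$, this converges locally uniformly on $\{w^0>-1\}$ to a complete metric of curvature $-|d\rho|^2_{\gbar}(q)$. This proves the first point.

For the second point, replace $\gbar$ in \eqref{eqBlowUp} by a matrix-valued polynomial $P$ of degree at most $\lfloor b\rfloor$. Let $\mathcal V(P,z)$ be the volume of the unit ball about $w=0$ for the resulting metric. For $z$ near $q$ and $P$ near the Taylor polynomial of $\gbar$ at $q$, the exponential map at $w=0$ is an embedding of the ball of radius $2$. It depends smoothly on $(P,z)$, including at $z^0=0$. So $\mathcal V$ is smooth.

Let $P_z$ be the Taylor polynomial of $\gbar$ at $z$. Then $\gbar-P_z=O((z^0)^b)$ at Euclidean distance $O(z^0)$ from $z$. The unit ball of $g$ about $z+jv$, $0\le j\le k$, thus lies between the concentric balls of radii $1\pm C(z^0)^b$ for $\rho^{-2}P_z$. It follows that
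\[V(z+jv)=\mathcal V(P_z,z+jv)+O((z^0)^b).\]
The $k$-th difference of the smooth function $\mathcal V(P_z,\cdot)$ is $O(|v|^k)$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}(i)]
Assume first that $a\le m+2$. Choose a non-zero $\chi\in C_c^\infty((\frac14,\frac12))$ with $\chi\ge0$. In polar coordinates about $p_i$, set
\[g=d\sigma^2+\left(1+e^{-as_i}\chi(\sigma)\right)^2\sinh^2\sigma\;g_{\mathbb S^n}.\]
Then \eqref{eqBumps} holds, and so does \eqref{eqALH} for every $m$. Let $V_\bH$ be the volume of the hyperbolic unit ball. We have $V\to V_\bH$ at infinity, and $V(p_i)-V_\bH\ge ce^{-as_i}$ for some $c>0$.

Suppose that $\rho^2g$ is a $C^b_*$ compactification with $b>a$. We may assume that $b$ is not an integer. By Lemma \ref{lmVolume}, $|d\log\rho|_g=|d\rho|_{\gbar}\to1$. So $\rho(p_i)=e^{-(1+o(1))s_i}$ by Lemma \ref{lmDistance}. Pass to a subsequence along which $p_i$ converges to a boundary point, and take $z=z(p_i)$ in Lemma \ref{lmVolume}. For $1\le j\le k$, the distance from $z+jv$ to $p_i$ is bounded, and it is at least $(1-o(1))\log10>2$. So $V(z+jv)=V_\bH$ for large $i$. Hence
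\[ce^{-as_i}\le|\delta_v^kV(z)|\le Ce^{-(b+o(1))s_i},\]
a contradiction.

Assume now that $a>m+2$. Fix a smooth compactly supported symmetric $2$-tensor $H$ on $\bR^{n+1}$ whose linearized scalar curvature is not identically zero. In normal coordinates $x$ about $p_i$, set
\[g=g_\bH+\epsilon_i\lambda_i^{m+2}H_{AB}(x/\lambda_i)\,dx^Adx^B,\qquad\epsilon_i=e^{-as_i},\quad\lambda_i=(\epsilon_i)^i.\]
The perturbation is $O(\epsilon_i)$ in $C^{m+2}$, so \eqref{eqBumps} and \eqref{eqALH} hold. The function $|\nabla^m(\scal+n(n+1))|$ varies by at least $c\,\epsilon_i$ over a ball of radius $C\lambda_i$. So it is not uniformly H\"older continuous for the distance of $g$, whatever the exponent. By \eqref{eqBlowUp}, it would be so if $g$ had a $C^{m+2,\mu}$ compactification with $\mu>0$.
\end{proof}

\subsection{The case $a=1$}

\begin{proof}[Proof of Theorem \ref{thmSharp}(ii)]
We take $\Sigma=\bR^n/\mathbb Z^n$ and $g=\rho^{-2}\gcheck$, where
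\begin{gather*}
\gcheck=d\rho^2+(dx^1)^2+e^{2f}(dx^2)^2+\sum_{i\ge3}(dx^i)^2,\\
f=\chi(x^1)\,x^1\log\left((x^1)^2+\rho^2\right),
\end{gather*}
and $\chi$ is a cut-off function equal to $1$ near $0$. The function $f$ is continuous up to $\rho=0$, with $\partial_\rho f=O(1)$ and $\partial^2f=O(\rho^{-1})$. By \eqref{eqEnds}, $g$ is ALH of order $1$.

Suppose that $\ghat=\rhohat^{\,2}g$ is a Lipschitz compactification on some manifold $\widehat M$. Applying Lemma \ref{lmVolume}(1) to both compactifications, we get $|d\rhohat|_{\ghat}=1$ on $\partial\widehat M$. Hence $|d\rhohat|_{\ghat}=1+O(\rhohat)$. By Lemma \ref{lmDistance}, $\psi=\log(\rhohat/\rho)$ is bounded. Smooth functions on $\widehat M$ have bounded $\ghat$-Hessian. So for $t=1/\rhohat$, the tensor
\[\hess_gt-tg=t\left(|d\rhohat|^2_{\ghat}-1\right)g-t^2\hess_{\ghat}\rhohat\]
has bounded $g$-norm. Lemma \ref{lmFactor} with $a=1$ gives $\partial^2e^{-\psi}=O(\rho^{-1})$. Therefore $\partial\psi=O(|\log\rho|)$ as $\rho\to0$.

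Let $\zeta$ be a smooth function on $\widehat M$. Since $\ghat=e^{2\psi}\gcheck$, we have, in the coordinates $(\rho,x)$, $\partial\zeta=O(1)$ and
\begin{equation}\label{eqZeta}
\hess_{\gcheck}\zeta=d\psi\otimes d\zeta+d\zeta\otimes d\psi-\langle d\psi,d\zeta\rangle_{\gcheck}\,\gcheck+O(1).
\end{equation}
Thus $\partial^2\zeta=O(|\log\rho|)$, and $d\zeta$ extends continuously to $\rho=0$ by Lemma \ref{lmHL}. Apply this to the components of an embedding of $\widehat M$ into a Euclidean space. As $\ghat$ and $\gcheck$ are uniformly equivalent, their differentials span the cotangent space at the origin $(\rho,x)=0$. We can therefore choose $\zeta$ such that $d\zeta=dx^1$ at the origin.

On $\{x^1=0\}$ we have $f=\partial_\rho f=0$ and $\partial_1f=2\log\rho$. There, the difference of the $22$ and $33$ components of \eqref{eqZeta} reads
\[2\log\rho\;\partial_1\zeta=\partial_3^2\zeta-\partial_2^2\zeta+2\,\partial_2\psi\,\partial_2\zeta-2\,\partial_3\psi\,\partial_3\zeta+O(1).\]
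Let $Q_\ell$ be the square $|x^2|,|x^3|\le\ell$, the other $x^i$ being zero. We average this identity over $\{\rho\}\times Q_\ell$. The second derivatives contribute $O(1/\ell)$, because $\partial\zeta$ is bounded. Dividing by $\log\rho$ and letting $\rho\to0$, we find that at $\rho=0$
\[\left|\frac1{4\ell^2}\int_{Q_\ell}\partial_1\zeta\right|\le C\sup_{Q_\ell}\left(|\partial_2\zeta|+|\partial_3\zeta|\right),\]
with $C$ independent of $\ell$. As $\ell\to0$, the left hand side tends to $1$ and the right hand side to $0$, a contradiction.
\end{proof}

\subsection{Failure of $C^{1,1}$ regularity}
In any chart the scalar curvature can be written
\begin{equation}\label{eqScal}
\scal=\dive X+Q,\qquad X^A=g^{BC}\Gamma^A_{BC}-g^{AB}\Gamma^C_{CB},
\end{equation}
where $Q$ is a smooth function of the components of $g$ and of their first derivatives. So $C^{1,1}$ bounds on the metric give Lipschitz bounds on $X$ and $Q$. The next lemma shows that curvature bounds do not.

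\begin{lemma}\label{lmOrnstein}
Let $\epsilon,L>0$ and let $B\subset\bH^{n+1}$ be a ball. There is a metric $g$, equal to $g_\bH$ outside a compact subset of $B$, with $|g-g_\bH|+|\cE|\le\epsilon$, whose scalar curvature cannot be written on $B$ as $\dive X+Q$ for a smooth vector field $X$ and a smooth function $Q$ satisfying $|X|+|\nabla X|+|dQ|\le L$.
\end{lemma}

\begin{proof}
Set $\epsilon'=\epsilon/6$ and $\eta=\epsilon'/(4L)$. Write $y=(y',y'')\in\bR^2\times\bR^{n-1}$, with $y'=(y^0,y^1)$. For $n=1$, everything involving $y''$ is to be omitted.

Ornstein \cite{Ornstein} proved that there is no inequality $\|\partial_0\partial_1\phi\|_{L^1}\le C(\|\partial_0^2\phi\|_{L^1}+\|\partial_1^2\phi\|_{L^1})$ on $C_c^\infty(\bR^2)$. We can thus choose $\phi,f\in C_c^\infty(\bR^2)$ such that
\[\|\partial_0^2\phi\|_{L^1}+\|\partial_1^2\phi\|_{L^1}\le\eta,\qquad|f|\le1,\qquad\int f\,\partial_0\partial_1\phi\ge1.\]
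Cutting off the Newtonian potential of $f$ at a large radius, we find $w\in C_c^\infty(\bR^2)$ with $|\Delta w|\le2$ and $\Delta w=f$ on the support of $\phi$. Let $\chi\in C_c^\infty(\bR^{n-1})$ satisfy $0\le\chi\le1$ and $\chi=1$ on the unit ball, and set
\[H=-2w(y')\chi(y''/R)\left((dy^0)^2+(dy^1)^2\right).\]
Up to symmetries, the linearized Riemann tensor of $H$ at the Euclidean metric has one component equal to $\chi\Delta w$, and the others are $O(1/R)$. So its norm is at most $5$ for large $R$. The linearized scalar curvature is $2\Delta w$ where $|y''|<R$.

Choose a smooth function $\psi(y'')\ge0$ supported in $\{|y''|<R\}$, with $\int\psi=1$ and $\|\partial\psi\|_{L^1}=O(1/R)$. Set $\Psi=\psi\,\partial_0\partial_1\phi$, so that $\int\Psi=0$. For any smooth vector field $Z$ on $\bR^{n+1}$, two integrations by parts give
\[\int\Psi\,\partial_AZ^A=\int\psi\left(\partial_0^2\phi\,\partial_1Z^0+\partial_1^2\phi\,\partial_0Z^1\right)+\sum_{A\ge2}\int\partial_1\phi\,\partial_A\psi\,\partial_0Z^A.\]
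We fix $R$ large enough for this to imply
\begin{equation}\label{eqTest}
\left|\int\Psi\,\partial_AZ^A\right|\le2\eta\max_{A,A'}\sup_{\operatorname{supp}(\phi\psi)}|\partial_AZ^{A'}|.
\end{equation}

In normal coordinates $x$ at the center of $B$, let
\[g=g_\bH+\epsilon'\lambda^2H_{AA'}(x/\lambda)\,dx^Adx^{A'}.\]
On the region $|x|=O(\lambda)$, the metric is Euclidean up to $O(\lambda^2)$ and its Christoffel symbols are $O(\lambda)$. Up to $O(\lambda)$, the tensor $\cE$ at $x=\lambda y$ is $\epsilon'$ times the linearized Riemann tensor of $H$ at $y$. So $|g-g_\bH|+|\cE|\le\epsilon$ for small $\lambda$, and
\[\int\Psi(y)\scal(\lambda y)\,dy\ge2\epsilon'-O(\lambda).\]
Suppose that $X$ and $Q$ are as in the statement. On the same region we then have $\scal=\partial_AX^A+Q(0)+O(\lambda)$ and $|\partial_AX^{A'}|\le2L$, with constants independent of $X$ and $Q$. Applying \eqref{eqTest} to $Z(y)=\lambda^{-1}X(\lambda y)$, we bound the same integral by $4\eta L+O(\lambda)=\epsilon'+O(\lambda)$. This is impossible for small $\lambda$.
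\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}(iii)]
We apply Lemma \ref{lmOrnstein} in each ball $B(p_i,1/i)$, with $\epsilon=e^{-s_i^2}$ and $L=i$. The resulting metric satisfies \eqref{eqBumps} for every $a$. Suppose that it has a $C^{1,1}$ compactification. Then the metrics \eqref{eqBlowUp} are uniformly positive definite and uniformly bounded in $C^2$ on $\{|w|<\frac12\}$. So \eqref{eqScal} holds on a ball of fixed radius about each $p_i$, with $|X|+|\nabla X|+|dQ|$ bounded independently of $i$. For large $i$ this contradicts Lemma \ref{lmOrnstein}.
\end{proof}

\subsection{The case $a=a_n$}

\begin{proof}[Proof of Theorem \ref{thmSharp}(iv)]
We choose a closed manifold $(\Sigma^n,\gamma)$ and a symmetric endomorphism field $P$ as follows.
\begin{itemize}
\item If $n\ge3$, $\gamma$ is not locally conformally flat and $P$ is its Schouten tensor.
\item If $n=2$, $(\Sigma,\gamma)$ is a flat torus and $P$ is trace-free but not divergence-free.
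\end{itemize}
We set $\gamma_\rho=|(\Id-\frac12\rho^2P)\,\cdot\,|_\gamma^2$ for small $\rho$, and use the identities \eqref{eqModes}, \eqref{eqODE}, \eqref{eqD} and \eqref{eqCurv} with $\gtil=g$. Let $\alpha$ be a local $\gamma$-orthonormal coframe and $\beta^i=-\frac12P^i{}_k\alpha^k$. The coframe $\theta=e^r\alpha+e^{-r}\beta$ is parallel along the $r$-lines, since $\partial_r\theta$ is obtained from $\theta$ by a symmetric matrix. So $\alpha$ and $\beta$ are the forms of \eqref{eqModes}, and they do not depend on $r$. The form $\omega$ is the Levi-Civita form of the coframe $\alpha+\rho^2\beta$, so it is smooth in $(\rho^2,x)$.

It follows that $E^i{}_k=0$, $E^i{}_{jk}=O(\rho^3)$ and $W=W_\infty+O(\rho^2)$. Here $W_\infty$ is the Weyl tensor of $\gamma$ if $n\ge4$, and is zero if $n\le3$. The tangential components of $\cE$ are $O(\rho^2|W|)$. Thus $g$ is ALH of order $a_n$. Moreover $\Xi$ tends to $\Xi_\infty=-\frac12d^\nabla P$. By our choices, $W_\infty\not\equiv0$ if $n\ge4$, and $\Xi_\infty\not\equiv0$ if $n\le3$.

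Suppose that $\ghyp$ exists. We identify $(TM,\ghyp)$ with $(TM,g)$ through the positive square root of $g^{-1}\ghyp$. The connection on $\mathbb V$ associated with $\ghyp$ then becomes a flat metric connection $D'$ near infinity, with $|D'-D|=O(\rho^{a_n})$. Let $\cA'_r$ be its connection form on $\{r\}\times U$ in the frame $(\xi_+,e_i,\xi_-)$, and name its entries as in \eqref{eqD}. Since $\xi_-$ is null, $D'\xi_-$ has no component along $\xi_+$. Therefore $\beta'-\beta=O(\rho^{a_n-2})$, and all other entries of $\cA'_r-\cA_r$ are $O(\rho^{a_n-1})$.

If $n\le3$, then $\cA_\infty$ is a uniform limit of flat connection forms. So it is flat, which contradicts $\Xi_\infty\not\equiv0$.

If $n\ge4$, then $\alpha'\to\alpha$ and $\omega'\to\omega_\infty$ uniformly, while $\beta'$ is bounded. Let $\beta'_\infty$ be a weak-$*$ limit of $\beta'$ along a sequence $r\to\infty$. Passing to the limit in the $(i,j)$ entry of the flatness equation gives
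\[d\omega_\infty{}^i{}_j+\omega_\infty{}^i{}_k\wedge\omega_\infty{}^k{}_j=-2\alpha^i\wedge(\beta'_\infty)^j-2(\beta'_\infty)^i\wedge\alpha^j.\]
The left hand side is the curvature of $\gamma$. The right hand side is pointwise orthogonal to all totally trace-free tensors. So the Weyl tensor of $\gamma$ vanishes, a contradiction.
\end{proof}

\end{document}
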